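\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSPACE}{\textup{\textsc{PSpace}}}
\newcommand{\REL}{\mathsf{REL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathsf{I}}
\newcommand{\emp}{\mathsf{0}}
\newcommand{\lop}{\circlearrowleft}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
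\newcommand{\tp}{\operatorname{tp}}
\newcommand{\R}[1]{\mathrel{R_{#1}}}
\newcommand{\E}[1]{\mathrel{E_{#1}}}

\title{Relational Kleene Algebra with Graph Loop is PSPACE-Complete:\\
A Short Proof via the Generic Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakamura's theorem that validity of equations in relational Kleene algebra with graph loop is \PSPACE-complete, also in the presence of top, tests, converse, and nominals.
The upper bound for an inequation $t\le s$ turns out to hold even when $t$ contains arbitrary intersections.

The proof is the subset construction, with the two truth values replaced by the elements of the generic partial order.
This yields a canonical structure in which validity can be tested, and in which each graph loop is handled by one implication between order constraints.
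Terms are then evaluated in this structure by recursion on order types.
No path decompositions, two-way automata, or alternation are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}
\emph{Relational Kleene algebra} (RKA) interprets regular expressions as binary relations.
Two expressions agree under all such interpretations exactly when they define the same language, so the equational theory is \PSPACE-complete \cite{MS72}.
\emph{Loop-RKA} has one more operator, the \emph{graph loop} $R^{\lop}=\{(v,v)\mid (v,v)\in R\}$.
Together with the full relation $\top$, it defines domain and range:
\begin{equation}\label{eq:dom}
t^{\mathsf d}=(t\compo\top)^{\lop},\qquad t^{\mathsf r}=(\top\compo t)^{\lop}.
\end{equation}

An exponential-time algorithm for loop-RKA follows from work on propositional dynamic logic with loop \cite{Dan84,GLL09}.
The exact complexity was asked for in \cite{Nak25}, and that of RKA with domain in \cite{McL20,Sed23}.
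Nakamura \cite{Nak26} answered both questions.
His proof starts from the fact that an invalid equation has a counter-model of linear pathwidth \cite{Nak25}.
It translates terms into loop-automata, proves a decomposition theorem for their runs, and simulates the decomposed runs by two-way alternating automata that read binary encodings of normalized path decompositions.
It concludes with the polynomial-space inclusion test for such automata, obtained from \cite{GO14}.

\paragraph*{Contributions}
We give a simpler proof of the three main results of \cite{Nak26}.

\begin{theorem}\label{thm:main}
Deciding whether a loop-RKA equation holds in all relational structures is \PSPACE-complete.
\end{theorem}

\begin{theorem}\label{thm:extras}
The problem remains \PSPACE-complete when terms may also contain top, tests, converse, and nominals.
\end{theorem}

\begin{corollary}\label{cor:dom}
Validity of equations in RKA with tests, domain, and range is \PSPACE-complete.
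\end{corollary}

The idea is as follows.
To certify that a finite automaton has no accepting run between two given vertices of a graph, one labels each pair (vertex, state) by $0$ or $1$ so that no transition decreases the label.
The start receives $1$ and the goal receives $0$.
With graph loops, we must certify the absence of a returning run at many vertices at once, and two labels are too few.
We therefore take the labels from a partial order.
If, at a vertex $v$, the label of state $p$ is not below the label of state $q$, then no run from $p$ to $q$ can lead from $v$ back to $v$.

We use the \emph{generic} partial order $\PP$, in which every consistent finite pattern can be realized over any elements already chosen.
Tuples of labels, with one label per state, are the vertices of a structure $\U_s$, and $t\le s$ is valid if and only if it holds in $\U_s$.
Although $\U_s$ is infinite, whether a pair of vertices satisfies a term depends only on how their labels compare.
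This information takes polynomially many bits, so the obvious recursive evaluation runs in polynomial space.

The only result imported for the upper bounds is the translation of regular expressions into nondeterministic finite automata (NFAs).
Moreover, no automaton is built for $t$, and so $t$ may contain intersections at no cost (Corollary~\ref{cor:cap}).

\paragraph*{Related work}
The only earlier proof of Theorems~\ref{thm:main} and~\ref{thm:extras} that we know is that of \cite{Nak26}.
Our NFAs with loop terms as letters are a stratified variant of its loop-automata, and our translation of the additional operators into fresh variables is adapted from \cite{Nak25,Nak26}.
Reutter's manuscript \cite{Reu13} on RKA with domain and converse also uses two-way alternating automata; see \cite[\S1]{Nak26} for a discussion of its scope.

The ingredients of our proof have precedents.
Certifying rejection by sets of states closed under transitions is Vardi's method for two-way automata \cite{Var89}.
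A structure whose vertices are sets of states appears as the \emph{constraint template} of Calvanese, De Giacomo, Lenzerini, and Vardi \cite{CDLV00}.
Recording at each vertex the pairs of states joined by a returning run is also standard; see, e.g., \cite{GLL09}.
The order $\PP$ is the Fra\"iss\'e limit \cite{Fra54} of the finite partial orders.
Universal structures for classes with forbidden homomorphisms are constructed in much greater generality in \cite{CSS99,HN09}.
Polynomial-space computation on the types of an amalgamation class is used by Boja\'nczyk, Segoufin, and Toru\'nczyk \cite{BST13}, and we handle the star by Savitch's repeated squaring \cite{Sav70}.
What we add is the observation that, for graph loops, the template can be written down directly over $\PP$ with polynomially many coordinates.

\paragraph*{Organization}
Section~\ref{sec:prelim} constructs $\PP$, and Section~\ref{sec:rka} recalls loop-RKA.
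Section~\ref{sec:canonical} defines $\U_s$ and shows that it suffices for testing validity.
Section~\ref{sec:eval} gives the algorithm and proves Theorem~\ref{thm:main}.
Section~\ref{sec:extras} obtains Theorem~\ref{thm:extras} and Corollary~\ref{cor:dom} by passing to substructures of $\U_s$.

\section{Preliminaries}\label{sec:prelim}
We write $\#X$ for the size of a finite set $X$.
For binary relations, $R\compo R'$ is the composition, $R^*$ the reflexive transitive closure, and $R^{\smile}$ the converse.
The identity relation on the set under discussion is $\triangle$.
A \emph{preorder} is a reflexive and transitive relation.

\subsection{Structures}
A \emph{structure} $\M$ over a finite set $\Sigma$ has a non-empty, possibly infinite set $|\M|$ of \emph{vertices} and a relation $a^{\M}\subseteq|\M|^2$ for each $a\in\Sigma$.
The substructure induced on a non-empty set $W$ of vertices is $\M[W]$.
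A \emph{homomorphism} $h\colon\M\to\N$ is a map on vertices such that $(v,w)\in a^{\M}$ implies $(h(v),h(w))\in a^{\N}$ for all $a\in\Sigma$.

\subsection{Types and the generic partial order}
Let $(P,\preceq)$ be a partial order and $I$ a finite set.
The \emph{type} of a tuple $x\in P^I$ is the preorder
\[\tp(x):=\{(i,k)\in I^2\mid x_i\preceq x_k\}.\]
A list of tuples, such as $(x,y)$, is regarded as a single tuple indexed by the disjoint union of the index sets.
The following fact is classical \cite{Fra54}; we include its proof.

\begin{proposition}[Extension property]\label{prop:ext}
There is a partial order $(\PP,\preceq)$ with the following property.
Let $I\subseteq J$ be finite sets, let $x\in\PP^I$, and let $\sqsubseteq$ be a preorder on $J$ whose restriction to $I$ is $\tp(x)$.
Then $x$ extends to a tuple in $\PP^J$ of type $\sqsubseteq$.
In particular, taking $I=\emptyset$, every finite preorder is the type of a tuple over $\PP$.
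\end{proposition}
\begin{proof}
Indices can be added one at a time, so it suffices to treat $J=I\cup\{j\}$ with $j\notin I$.
Call such a pair $(x,\sqsubseteq)$, with $x$ a tuple over some partial order $P$, a \emph{request} over $P$.
To meet it, put
\begin{align*}
P^-&:=\{e\in P\mid e\preceq x_i\text{ for some $i\in I$ with }i\sqsubseteq j\},\\
P^+&:=\{e\in P\mid x_k\preceq e\text{ for some $k\in I$ with }j\sqsubseteq k\}.
\end{align*}
The set $P^-$ is closed downwards and $P^+$ is closed upwards.
Also $e\preceq e'$ for all $e\in P^-$ and $e'\in P^+$, because $i\sqsubseteq j\sqsubseteq k$ implies $x_i\preceq x_k$.
If the two sets share an element $z$, then $P^-=\{e\in P\mid e\preceq z\}$ and $P^+=\{e\in P\mid z\preceq e\}$.
If they are disjoint, we adjoin a new element $z$ and define its position by these two equations.
The result is transitive by the three properties just noted, and antisymmetric by disjointness.
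In both cases $x_j:=z$ meets the request: by transitivity of $\sqsubseteq$, we have $x_i\in P^-$ iff $i\sqsubseteq j$, and $x_i\in P^+$ iff $j\sqsubseteq i$.

Now let $P_0$ be empty.
Over a countable $P_n$ there are countably many requests, up to renaming indices.
Meet them one after another, and let the countable order $P_{n+1}$ be the union of the resulting chain.
Then $\PP:=\bigcup_n P_n$ is as required, since each finite tuple lies in some $P_n$.
\end{proof}

\section{Relational Kleene Algebra with Graph Loop}\label{sec:rka}
\paragraph*{Syntax}
The \emph{terms} over a finite set $\Sigma$ of \emph{variables} are generated by
\[t,s\ ::=\ a\mid\emp\mid\id\mid t+s\mid t\compo s\mid t^*\mid t^{\lop}\qquad(a\in\Sigma).\]
We write $\|t\|$ for the length of $t$.

\paragraph*{Semantics}
In a structure $\M$, a term $t$ denotes a relation $\sem{t}^{\M}\subseteq|\M|^2$.
A variable $a$ denotes $a^{\M}$.
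The symbols $\emp$, $\id$, $+$, $\compo$, and ${}^*$ denote $\emptyset$, $\triangle$, union, composition, and reflexive transitive closure, and $\sem{t^{\lop}}^{\M}:=\sem{t}^{\M}\cap\triangle$.
We write $\M\models t\le s$ if $\sem{t}^{\M}\subseteq\sem{s}^{\M}$.
If this holds for all structures, then $t\le s$ is \emph{valid}, written $\REL\models t\le s$.
An equation $t=s$ is valid if both $t\le s$ and $s\le t$ are, so for upper bounds it suffices to decide inequations.

\paragraph*{Homomorphisms and finite counter-models}
We need two standard consequences of the absence of negation.

\begin{proposition}\label{prop:hom}
Let $t$ and $s$ be terms, and let $(v,w)\in\sem{t}^{\M}$.
\begin{enumerate}
\item[\textup{(a)}] If $h\colon\M\to\N$ is a homomorphism, then $(h(v),h(w))\in\sem{t}^{\N}$.
\item[\textup{(b)}] If $(v,w)\notin\sem{s}^{\M}$, then there is a finite set $W_0$ containing $v$ and $w$ such that $(v,w)\in\sem{t}^{\M[W]}\setminus\sem{s}^{\M[W]}$ whenever $W_0\subseteq W\subseteq|\M|$.
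\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is an immediate induction on $t$.
For (b), induction on $t$ gives a finite $W_0$ with $(v,w)\in\sem{t}^{\M[W_0]}$: for a composition or a star, take the union of the sets obtained for the finitely many steps from $v$ to $w$, and use (a).
Now apply (a) to $t$ and the inclusion $\M[W_0]\to\M[W]$, and to $s$ and the inclusion $\M[W]\to\M$.
\end{proof}

\section{Canonical Structure for Loop-RKA}\label{sec:canonical}
Fix a term $s$, and let $S$ consist of the subterms of $s$ (including $s$) and the variables in $\Sigma$.
A \emph{letter} is a member of $S$ that is a variable or has the form $r^{\lop}$.
We read each $u\in S$ as an ordinary regular expression by treating its outermost subterms of the form $r^{\lop}$ as single letters.
For instance, $(a\compo(b\compo a^{\lop})^{\lop})^*$ has the two letters $a$ and $(b\compo a^{\lop})^{\lop}$.

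Let $\A_u$ be an NFA without $\varepsilon$-transitions for this expression, using only the letters of $u$.
It can be built in polynomial time \cite{MY60,Glu61}.
We take the state sets of the automata $\A_u$, $u\in S$, to be disjoint and call their union $Q$.
We write $p\xrightarrow{\alpha}q$ for a transition of any of them, and $F_u$ for the set of pairs $(p,q)$ with $p$ initial and $q$ final in $\A_u$.

For a structure $\M$, define a relation $\to_{\M}$ on $|\M|\times Q$ by
\[(v,p)\to_{\M}(w,q)\quad:\Longleftrightarrow\quad p\xrightarrow{\alpha}q\text{ and }(v,w)\in\sem{\alpha}^{\M}\text{ for some letter }\alpha.\]
Since composition distributes over unions, $\sem{u}^{\M}$ is the union of $\sem{\alpha_1}^{\M}\compo\dots\compo\sem{\alpha_n}^{\M}$ over the words $\alpha_1\dots\alpha_n$ accepted by $\A_u$, where the empty word contributes $\triangle$.
In other words,
\begin{equation}\label{eq:run}
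(v,w)\in\sem{u}^{\M}\quad\Longleftrightarrow\quad(v,p)\to_{\M}^*(w,q)\text{ for some }(p,q)\in F_u.
\end{equation}

\begin{definition}\label{def:U}
For $x,y\in\PP^Q$, a letter $\alpha$, and $u\in S$, let
\begin{align*}
x\R{\alpha}y\quad&:\Longleftrightarrow\quad x_p\preceq y_q\text{ for every transition }p\xrightarrow{\alpha}q,\\
x\E{u}y\quad&:\Longleftrightarrow\quad x_p\preceq y_q\text{ for some }(p,q)\in F_u.
\end{align*}
The vertices of the \emph{canonical structure} $\U_s$ are the tuples $x\in\PP^Q$ that satisfy
\begin{equation}\label{eq:loop}
x\E{r}x\ \Longrightarrow\ x\R{r^{\lop}}x\qquad\text{for all }r^{\lop}\in S.\tag{loop}
\end{equation}
For $a\in\Sigma$, the relation $a^{\U_s}$ is the restriction of $R_a$ to these vertices.
\end{definition}

Constant tuples satisfy \eqref{eq:loop}, so $\U_s$ is non-empty.

\begin{theorem}[Canonical structure theorem]\label{thm:canonical}
For every finite structure $\M$, there is a homomorphism $h\colon\M\to\U_s$ such that, for all $u\in S$ and $v,w\in|\M|$,
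\[(v,w)\in\sem{u}^{\M}\quad\Longleftrightarrow\quad(h(v),h(w))\in\sem{u}^{\U_s}.\]
\end{theorem}

\begin{example}
Let $s=(a\compo a^*)^{\lop}$.
We look only at the automaton for $a\compo a^*$, with transitions $1\xrightarrow{a}2$ and $2\xrightarrow{a}2$, and at the automaton $3\xrightarrow{s}4$ for $s$.
An $a$-edge from $x$ to $y$ requires $x_1\preceq y_2$ and $x_2\preceq y_2$.
Thus an $a$-cycle $x,y,\dots,z,x$ of any length forces $x_1\preceq y_2\preceq\dots\preceq z_2\preceq x_2$, and then \eqref{eq:loop} gives $x_3\preceq x_4$.
So $x_3\not\preceq x_4$ certifies that no $a$-cycle passes through $x$.
No finite structure could replace $\U_s$ in the theorem, because the image of a long $a$-path would contain a cycle.
\end{example}

\subsection*{Proof of Theorem~\ref{thm:canonical}}
The argument of the example works for every term.

\begin{lemma}\label{lem:sound}
For every $u\in S$, we have $\sem{u}^{\U_s}\subseteq E_u$.
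\end{lemma}
\begin{proof}
By induction on $\|u\|$.
We first check that $\sem{\alpha}^{\U_s}\subseteq R_\alpha$ for each letter $\alpha$ of $u$.
For a variable, this holds by definition.
For $\alpha=r^{\lop}$, each pair in $\sem{\alpha}^{\U_s}$ has the form $(x,x)$ and belongs to $\sem{r}^{\U_s}$.
Then $x\E{r}x$ by the induction hypothesis, and $x\R{\alpha}x$ by \eqref{eq:loop}.

It follows that each step $(x,p)\to_{\U_s}(y,q)$ between states of $\A_u$ satisfies $x_p\preceq y_q$.
As $\preceq$ is reflexive and transitive, the same holds for any finite sequence of such steps.
Now apply \eqref{eq:run} to $\U_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
The relation $\to_{\M}^*$ is a preorder on the finite set $|\M|\times Q$.
By Proposition~\ref{prop:ext} it is the type of a tuple over $\PP$.
That is, there is a map $h\colon|\M|\to\PP^Q$ with
\[h(v)_p\preceq h(w)_q\quad\Longleftrightarrow\quad(v,p)\to_{\M}^*(w,q).\]
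The definition of $\to_{\M}$ and \eqref{eq:run} give, respectively,
\begin{align}
(v,w)\in\sem{\alpha}^{\M}&\ \Longrightarrow\ h(v)\R{\alpha}h(w)&&\text{for each letter }\alpha,\label{eq:R}\\
(v,w)\in\sem{u}^{\M}&\ \Longleftrightarrow\ h(v)\E{u}h(w)&&\text{for each }u\in S.\label{eq:E}
\end{align}
Each $h(v)$ satisfies \eqref{eq:loop}.
Indeed, if $h(v)\E{r}h(v)$, then $(v,v)\in\sem{r}^{\M}$ by \eqref{eq:E}, so $(v,v)\in\sem{r^{\lop}}^{\M}$, and so $h(v)\R{r^{\lop}}h(v)$ by \eqref{eq:R}.
Thus $h$ maps into $\U_s$, and it is a homomorphism by \eqref{eq:R}.
The direction ($\Longrightarrow$) of the theorem is now Proposition~\ref{prop:hom}(a).
The direction ($\Longleftarrow$) is Lemma~\ref{lem:sound} followed by \eqref{eq:E}.
\end{proof}

\begin{corollary}\label{cor:canonical}
For all terms $t$ and $s$, we have $\REL\models t\le s$ iff $\U_s\models t\le s$.
\end{corollary}
\begin{proof}
A valid inequation holds in $\U_s$.
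If $t\le s$ is not valid, Proposition~\ref{prop:hom}(b) gives a finite $\M$ and $(v,w)\in\sem{t}^{\M}\setminus\sem{s}^{\M}$.
Take $h$ from Theorem~\ref{thm:canonical}.
Then $(h(v),h(w))$ is not in $\sem{s}^{\U_s}$, but it is in $\sem{t}^{\U_s}$ by Proposition~\ref{prop:hom}(a).
\end{proof}

\section{Evaluation in Polynomial Space}\label{sec:eval}
A \emph{constraint} on a list of tuples over $\PP$ is a Boolean combination of comparisons $\preceq$ between their entries.
Its truth value can be computed in polynomial time from the type of the list, so we may speak of a preorder satisfying a constraint.
By antisymmetry, $x=y$ is a constraint.

A \emph{description} of a structure $\D$ consists of finite sets $K$ and $Q$, the type of a tuple $c\in\PP^K$ of \emph{parameters}, and constraints $\varphi$ and $\varphi_a$ ($a\in\Sigma$) such that
\[|\D|=\{x\in\PP^Q\mid\varphi(c,x)\},\qquad a^{\D}=\{(x,y)\in|\D|^2\mid\varphi_a(c,x,y)\}.\]
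Parameters will be needed only in Section~\ref{sec:extras}.

\begin{lemma}\label{lem:eval}
Given a description of $\D$ and terms $t$ and $s$, one can decide in polynomial space whether $\D\models t\le s$.
\end{lemma}
\begin{proof}
Let $T:=\{\tp(c,x,y)\mid x,y\in|\D|\}$.
Each member of $T$ is a matrix of $m:=(\#K+2\#Q)^2$ bits.
By Proposition~\ref{prop:ext}, $T$ consists exactly of the preorders on the index set of $(c,x,y)$ that restrict to $\tp(c)$ and satisfy $\varphi(c,x)\wedge\varphi(c,y)$.
Hence $T$ can be enumerated in polynomial space.

Call $X\subseteq|\D|^2$ \emph{invariant} if whether $(x,y)\in X$ depends only on $\tp(c,x,y)$.
In that case, for $\tau\in T$, we write $X(\tau)$ if the pairs of type $\tau$ belong to $X$.
We show by induction on a term $u$ that $\sem{u}^{\D}$ is invariant, and give a recursive test for $\sem{u}^{\D}(\tau)$.
Below, $X$ and $Y$ are invariant.

\emph{Variables, constants, union, and loop.}
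The relations $a^{\D}$, $\emptyset$, and $\triangle$ are given by constraints, so they are invariant and are tested directly.
The relations $X\cup Y$ and $X\cap Y$ are invariant and are tested through $X(\tau)$ and $Y(\tau)$.
This covers $X^{\lop}=X\cap\triangle$.

\emph{Composition.}
Let $x,y\in|\D|$ and $\tau=\tp(c,x,y)$.
We claim that $(x,y)\in X\compo Y$ iff
\begin{quote}
some preorder $\sigma$ on the index set of $(c,x,y,z)$ restricts to $\tau$ on $(c,x,y)$, satisfies $\varphi(c,z)$, and has restrictions $\sigma_1$ to $(c,x,z)$ and $\sigma_2$ to $(c,z,y)$ with $X(\sigma_1)$ and $Y(\sigma_2)$.
\end{quote}
Given an intermediate vertex $z$, take $\sigma=\tp(c,x,y,z)$.
Conversely, given $\sigma$, Proposition~\ref{prop:ext} provides $z\in\PP^Q$ with $\tp(c,x,y,z)=\sigma$, and this $z$ is an intermediate vertex.
The displayed condition depends only on $\tau$, so $X\compo Y$ is invariant.
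We test it by trying each $\sigma$ in turn, reusing space.

\emph{Star.}
The powers $(\triangle\cup X)^n$ form an increasing chain of invariant relations, which is constant as soon as two consecutive members agree.
Each strict increase adds one of the at most $2^m$ types, so $X^*=(\triangle\cup X)^{2^m}$.
Thus $X^*=X_m$, where $X_0:=\triangle\cup X$ and $X_{i+1}:=X_i\compo X_i$.
We test it by $m$ nested uses of the test for composition.

The recursion for $u$ has depth $O(m\|u\|)$.
Each level stores a position in $u$, a counter $i\le m$, and a constant number of matrices of $O(m)$ bits, so the total space is polynomial.
Finally, we check that $\sem{t}^{\D}(\tau)$ implies $\sem{s}^{\D}(\tau)$ for every $\tau\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(Lower bound)
Terms without ${}^{\lop}$ that define the same language denote the same relation in every structure.
If a word $a_1\dots a_n$ belongs to just one of the two languages, then the pair $(0,n)$ in the path $0\xrightarrow{a_1}\cdots\xrightarrow{a_n}n$ belongs to just one of the two relations.
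So the problem contains language equivalence of regular expressions, which is \PSPACE-hard \cite{MS72}.

(Upper bound)
Definition~\ref{def:U} is a description of $\U_s$ with $K=\emptyset$, computable in polynomial time.
Apply Corollary~\ref{cor:canonical} and Lemma~\ref{lem:eval}.
\end{proof}

\section{Loop-RKA with Additional Operators}\label{sec:extras}
Let $A$, $B$, and $L$ be disjoint finite sets of variables, \emph{atomic tests}, and \emph{nominals}, all part of the input.
\emph{Extended terms} are built from members of $A\cup L$, the constant $\top$, and Boolean formulas over $B$ (\emph{tests}), using converse and the operations of loop-RKA.
They are interpreted in the structures $\M$ over $A\cup B\cup L$ in which $b^{\M}\subseteq\triangle$ for each $b\in B$, and each $l\in L$ has $l^{\M}=\{(v_l,v_l)\}$ for some vertex $v_l$.
Here $\top$ denotes $|\M|^2$, and tests are evaluated in the Boolean algebra of subsets of $\triangle$.
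Validity refers to these structures.
An unused nominal does not affect validity, so we may assume that $L$ has an element $o$.

\paragraph*{Translating the operators}
Following \cite[\S7]{Nak26}, we introduce fresh variables $\breve a$ ($a\in A$), $\bar b$ ($b\in B$), and $g$.
Let $\Sigma$ consist of these and the members of $A\cup B\cup L$.
An extended term $u$ is turned into a term $u'$ over $\Sigma$, of linear length, in three steps.
\begin{enumerate}
\item Push converses down to $A$, and write $\breve a$ for $a^{\smile}$.
This is possible because converse is an involution that reverses compositions, commutes with $+$, ${}^*$, and ${}^{\lop}$, and fixes $\emp$, $\id$, $\top$, tests, and nominals.
\item In tests, push negations down to $B$.
Then write $\bar b$ for $\neg b$, and replace false, true, $\vee$, $\wedge$ by $\emp$, $\id$, $+$, $\compo$, respectively.
\item Replace $\top$ by $g\compo g$.
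\end{enumerate}
Let $\Cl$ be the class of structures $\M$ over $\Sigma$ in which each $l^{\M}$ has the form $\{(v_l,v_l)\}$ and, for all $a\in A$ and $b\in B$,
\[\breve a^{\M}=(a^{\M})^{\smile},\qquad b^{\M}\subseteq\triangle,\qquad\bar b^{\M}=\triangle\setminus b^{\M},\qquad g^{\M}\compo g^{\M}=|\M|^2.\]
In every member of $\Cl$, the terms $u$ and $u'$ denote the same relation.
Also, every structure for extended terms expands to a member of $\Cl$ in which $g$ is the full relation.

\paragraph*{Restricting the canonical structure}
Fix extended terms $t$ and $s$, and form $\U_{s'}$ over $\Sigma$ as in Section~\ref{sec:canonical}.
We delete vertices and edges from it to obtain members of $\Cl$.

\begin{definition}\label{def:Uc}
Let $c=(c_l)_{l\in L}$ with $c_l\in\PP^Q$.
Let $V_c$ be the set of vertices $x$ of $\U_{s'}$ such that
\begin{itemize}
\item $x\R{g}c_o$ and $c_o\R{g}x$, and
\item for each $b\in B$, exactly one of $x\R{b}x$ and $x\R{\bar b}x$ holds.
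\end{itemize}
Call $c$ \emph{admissible} if $c_l\in V_c$ and $c_l\R{l}c_l$ for all $l\in L$.
In that case, $\D_c$ is the structure with vertex set $V_c$ and the following relations, where $x,y\in V_c$, $a\in A$, $l\in L$, and $\beta$ is $b$ or $\bar b$ for some $b\in B$:
\begin{gather*}
a^{\D_c}:=\{(x,y)\mid x\R{a}y\text{ and }y\R{\breve a}x\},\qquad\breve a^{\D_c}:=(a^{\D_c})^{\smile},\\
\beta^{\D_c}:=\{(x,x)\mid x\R{\beta}x\},\qquad l^{\D_c}:=\{(c_l,c_l)\},\qquad g^{\D_c}:=\{(x,y)\mid x\R{g}y\}.
\end{gather*}
\end{definition}

By construction, $\D_c\in\Cl$; in particular, any two vertices are joined by two $g$-edges through $c_o$.
Every edge of $\D_c$ is an edge of $\U_{s'}$, so the inclusion $\D_c\to\U_{s'}$ is a homomorphism.

\begin{lemma}\label{lem:extras}
The inequation $t\le s$ is valid iff $\D_c\models t'\le s'$ for every admissible $c$.
\end{lemma}
\begin{proof}
($\Longrightarrow$) holds because $\D_c\in\Cl$.

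($\Longleftarrow$) Suppose that $t\le s$ is not valid.
Then $(v,w)\in\sem{t'}^{\M}\setminus\sem{s'}^{\M}$ for some $\M\in\Cl$ with $g^{\M}=|\M|^2$ and some vertices $v,w$.
Induced substructures that contain all the vertices $v_l$ still belong to $\Cl$ and have full $g$.
So, by Proposition~\ref{prop:hom}(b), we may take $\M$ finite.
Let $h\colon\M\to\U_{s'}$ be as in Theorem~\ref{thm:canonical}, and put $c_l:=h(v_l)$.
As $\Sigma\subseteq S$, the theorem gives
\[(w_1,w_2)\in e^{\M}\quad\Longleftrightarrow\quad h(w_1)\R{e}h(w_2)\qquad(e\in\Sigma,\ w_1,w_2\in|\M|).\]
Taking $e=g,b,\bar b$ shows that $h$ maps into $V_c$, and taking $e=l$ then shows that $c$ is admissible.
Moreover, $h$ is a homomorphism $\M\to\D_c$.
For $a$ and $\breve a$ this uses $\breve a^{\M}=(a^{\M})^{\smile}$, for $b$ and $\bar b$ it uses that both are subsets of $\triangle$, and for $l$ and $g$ it is immediate.
Hence $(h(v),h(w))\in\sem{t'}^{\D_c}$ by Proposition~\ref{prop:hom}(a).
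By Theorem~\ref{thm:canonical}, this pair is not in $\sem{s'}^{\U_{s'}}$, which contains $\sem{s'}^{\D_c}$ by Proposition~\ref{prop:hom}(a) again.
\end{proof}

\paragraph*{Completing the proofs}
It remains to run the algorithm of Section~\ref{sec:eval} once for each type of $c$.

\begin{proof}[Proof of Theorem~\ref{thm:extras} and Corollary~\ref{cor:dom}]
(Lower bound)
Both problems contain the equational theory of RKA, whose hardness was recalled in the proof of Theorem~\ref{thm:main}.

(Upper bound)
Regard $c$ as a tuple indexed by $K:=L\times Q$.
Definition~\ref{def:Uc} expresses admissibility, and the vertices and relations of $\D_c$, by constraints computable in polynomial time.
By Proposition~\ref{prop:ext}, the types of admissible tuples are exactly the preorders on $K$ that satisfy the admissibility constraint.
We enumerate them, and for each one decide $\D_c\models t'\le s'$ by Lemma~\ref{lem:eval}.
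By Lemma~\ref{lem:extras}, this decides validity of $t\le s$ in polynomial space.
For the corollary, first eliminate domain and range by \eqref{eq:dom}, which increases the length only linearly.
\end{proof}

The same proof gives slightly more.

\begin{corollary}\label{cor:cap}
Validity of $t\le s$ for extended terms remains in \PSPACE{} when $t$ may also contain intersections, nested to any depth.
\end{corollary}
\begin{proof}
The form of $t$ was used only in Proposition~\ref{prop:hom}, in Lemma~\ref{lem:eval}, and in the translation $t\mapsto t'$.
Both inductions in Proposition~\ref{prop:hom} extend to $\cap$; in (b), take the union of the two finite sets.
The proof of Lemma~\ref{lem:eval} already treats $X\cap Y$.
The translation extends because converse commutes with $\cap$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BST13} M.~Boja\'nczyk, L.~Segoufin, and S.~Toru\'nczyk.
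Verification of database-driven systems via amalgamation.
In \emph{PODS}, 2013.

\bibitem{CDLV00} D.~Calvanese, G.~De Giacomo, M.~Lenzerini, and M.~Y. Vardi.
View-based query processing and constraint satisfaction.
In \emph{LICS}, 2000.

\bibitem{CSS99} G.~Cherlin, S.~Shelah, and N.~Shi.
Universal graphs with forbidden subgraphs and algebraic closure.
\emph{Advances in Applied Mathematics}, 22(4), 1999.

\bibitem{Dan84} R.~Danecki.
Propositional dynamic logic with strong loop predicate.
In \emph{MFCS}, 1984.

\bibitem{Fra54} R.~Fra\"iss\'e.
Sur l'extension aux relations de quelques propri\'et\'es des ordres.
\emph{Annales scientifiques de l'\'Ecole Normale Sup\'erieure}, 71, 1954.

\bibitem{GO14} V.~Geffert and A.~Okhotin.
Transforming two-way alternating finite automata to one-way nondeterministic automata.
In \emph{MFCS}, 2014.

\bibitem{Glu61} V.~M. Glushkov.
The abstract theory of automata.
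\emph{Russian Mathematical Surveys}, 16(5), 1961.

\bibitem{GLL09} S.~G\"oller, M.~Lohrey, and C.~Lutz.
PDL with intersection and converse: satisfiability and infinite-state model checking.
\emph{Journal of Symbolic Logic}, 74(1):279--314, 2009.

\bibitem{HN09} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il.
Universal structures with forbidden homomorphisms.
arXiv:0907.4079, 2009.

\bibitem{McL20} B.~McLean.
Free Kleene algebras with domain.
\emph{Journal of Logical and Algebraic Methods in Programming}, 117, 2020.

\bibitem{MY60} R.~McNaughton and H.~Yamada.
Regular expressions and state graphs for automata.
\emph{IRE Transactions on Electronic Computers}, EC-9(1), 1960.

\bibitem{MS72} A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires exponential space.
In \emph{13th Annual Symposium on Switching and Automata Theory}, 1972.

\bibitem{Nak25} Y.~Nakamura.
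Derivatives on graphs for the positive calculus of relations with transitive closure.
\emph{Logical Methods in Computer Science}, 21(4), 2025.

\bibitem{Nak26} Y.~Nakamura.
The equational theory of relational Kleene algebra with graph loop is PSPACE-complete.
In \emph{FSCD}, LIPIcs 378, article 25, 2026.
Section numbers refer to the extended version, arXiv:2512.22930.

\bibitem{Reu13} J.~Reutter.
Containment of nested regular expressions.
arXiv:1304.2637, 2013.

\bibitem{Sav70} W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{Sed23} I.~Sedl\'ar.
Kleene algebra with dynamic tests: completeness and complexity.
Preprint, 2023.

\bibitem{Var89} M.~Y. Vardi.
A note on the reduction of two-way automata to one-way automata.
\emph{Information Processing Letters}, 30(5):261--264, 1989.
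\end{thebibliography}

\end{document}
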